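\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Curve}{\mathrm{C}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\CA}{\mathsf{CA}_{\mathbf{q}}}
\newcommand{\qmin}{\mathbf{q}_{\min}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\lal}{[\![}
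\newcommand{\ral}{]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Short proofs for GV invariants of $cA_n$ singularities]{Short proofs for Gopakumar--Vafa invariants of $cA_n$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of Zhang's obstruction theorem for Gopakumar--Vafa (GV) invariants of $cA_n$ singularities, by reducing it to the cancellation of leading terms in a sum of power series. Independently, we give short proofs that Zhang's generalised GV invariants (1) obey Toda's formula, (2) can be recovered from the contraction algebra, (3) are equivalent to the classical invariants on a resolution, and (4) filter the space of potentials. We further determine, for every $n$, which tuples of invariants come from $cA_n$ crepant resolutions.
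\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\parskip 5pt

\section{Introduction}

Genus zero Gopakumar--Vafa (GV) invariants attach an integer to each curve class on a Calabi--Yau 3-fold, through a virtual count of stable sheaves \cite{K}. For $cA_n$ singularities, isolated or not, Zhang \cite{Z1} introduced numbers $N_\beta$ which play this role on every crepant partial resolution. The main obstruction theorem \cite[1.7]{Z1} describes how the invariant of a chain of curves is constrained by the invariants of its components.

The proof in \cite{Z1} is indirect. It shows that the contraction algebra determines the $N_\beta$, and replaces that algebra by a potential using the normal forms of \cite{Z2}. It then expresses the leading terms of a nonlinear recursion as determinants, and studies their zero loci in the space of potentials.

Our purpose is to show that none of these steps is needed. A crepant resolution gives power series $\delta_1,\dots,\delta_n\in x\C\lal x\ral$, which can be prescribed freely, such that
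\begin{equation}\label{eq:intro}
N_{\Curve_i+\dots+\Curve_j}=\ord(\delta_i+\dots+\delta_j).
\end{equation}
The theorem then only asks whether leading terms can cancel. The whole proof is \S\ref{sec:main}, which can be read directly after the definitions in \S\ref{sec:setup}. In \S\ref{sec:GV} and \S\ref{sec:filt} we give short proofs of the remaining theorems in the introduction of \cite{Z1}. We use the definitions of that paper, but none of the results proved there.

Several of the underlying ideas are known. The equation $uv=\prod(y-\varphi_i(x))$ behind \eqref{eq:intro} comes from simultaneous resolution in type $A$ \cite{KM}. For smooth flops, the description of GV invariants as orders of contact of an arc with root hyperplanes goes back to Bryan--Katz--Leung \cite{BKL} and Nabijou--Wemyss \cite{NW}. Karmazyn--Pan \cite{KP} use it to list the invariants of irreducible flops of length at least three, and Bi \cite{Bi} uses it to compute dimensions of contraction algebras of smooth multi-curve flops. Thus \eqref{eq:intro} is the type $A$ form of a familiar principle, obtained here without universal families and without assuming isolatedness. That $N_\beta$ is an intersection number of plane curves is noted in \cite[\S3.1]{Z1}, where Lekili is thanked for this viewpoint.

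\subsection{Partial Resolutions}
Let $\pi\colon\cX\to\Spec\cR$ be a crepant partial resolution of a $cA_n$ singularity, with exceptional curves $\Curve_1,\dots,\Curve_m$. Let $\Lcon(\pi)$ be its contraction algebra, with vertex idempotents $e_1,\dots,e_m$. For a class $\beta=(\beta_1,\dots,\beta_m)$, put $|\beta|=\sum\beta_i$ and $\bar\beta=(\beta_m,\dots,\beta_1)$.

The first two statements are \cite[1.1, 1.2]{Z1}, which extend results of Toda and Hua--Toda \cite{T,HT} in type $A$. We obtain both from one multiplication of fractional ideals, in place of the Ext computations and intermediate contractions of \cite{Z1}.

\begin{prop}[\ref{cor:toda}]\label{intro:toda}
For all $1\le s,t\le m$ we have $\dim_\C e_s\Lcon(\pi)e_t=\sum_\beta\beta_s\beta_tN_\beta(\pi)$. Hence $\dim_\C\Lcon(\pi)=\sum_\beta|\beta|^2N_\beta(\pi)$.
\end{prop}

\begin{theorem}[\ref{thm:det}]\label{intro:det}
Suppose that crepant partial resolutions $\pi$ and $\pi'$, of a $cA_n$ and a $cA_{n'}$ singularity, have isomorphic contraction algebras. Then they have equally many exceptional curves, and either $N_\beta(\pi)=N_\beta(\pi')$ for all $\beta$, or $N_\beta(\pi)=N_{\bar\beta}(\pi')$ for all $\beta$.
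\end{theorem}

\subsection{The Smooth Case}
The comparison with classical invariants \cite[1.3]{Z1} was proved using the vanishing and flop formulae of \cite{NW,VG}, a locality argument, and Toda's theorem. Following Katz's treatment of a single curve \cite{K}, we compute the moduli space instead.

\begin{theorem}[\ref{thm:GV}]\label{intro:GV}
If $\cX$ is smooth, then $\GV_\beta(\pi)$ equals $N_\beta(\pi)$ when the latter is finite, and equals $-1$ when it is infinite.
\end{theorem}

In particular, for crepant resolutions \ref{intro:det} holds with $\GV$ in place of $N$, which is \cite[1.4]{Z1}.

\subsection{Filtration}
Let $\M$ be the space of coefficients $\kappa=(\kappa_{rj})$ of monomialised Type $A$ potentials, and let $N_{st}(\kappa)$ be the invariant of the class $\Curve_s+\dots+\Curve_t$; see \S\ref{sec:pot}. The next result is \cite[1.5]{Z1}. A telescoping sum replaces the determinant calculations of \cite[\S4, \S5]{Z1}.

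\begin{theorem}[\ref{thm:filt}]\label{intro:filt}
For $1\le s\le t\le n$, the sets $V_i=\{\kappa\mid N_{st}(\kappa)\ge i\}$ form a strictly decreasing chain $\M=V_1\supsetneq V_2\supsetneq\cdots$, and $V_i$ is cut out by $i-1$ polynomials. When $s=t$, these can be taken to be $\kappa_{2s-1,2},\dots,\kappa_{2s-1,i}$.
\end{theorem}

\subsection{Obstructions}
We now come to the main theorem.

\begin{notation}\label{not:q}
Let $1\le s\le t\le n$ and $\mathbf q=(q_s,\dots,q_t)\in\N_\infty^{t-s+1}$, and let $\qmin$ be the least entry of $\mathbf q$. Write $\CA$ for the collection of crepant resolutions $\pi$ of $cA_n$ singularities with $N_{\Curve_i}(\pi)=q_i$ for $s\le i\le t$.
\end{notation}

\begin{theorem}[\ref{thm:obs}]\label{intro:obs}
Let $\beta=\Curve_s+\dots+\Curve_t$.
\begin{enumerate}
\item The inequality $N_\beta(\pi)\ge\qmin$ holds on $\CA$, and equality is attained.
\item If $\qmin<\infty$, then equality holds on all of $\CA$ precisely when $\qmin$ occurs only once in $\mathbf q$.
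\end{enumerate}
\end{theorem}

The full list of possible tuples is found in \cite[1.8]{Z1} for $n=2$. Our method gives it for all $n$. Given $q_{ij}\in\N_\infty$ for $1\le i\le j\le n$, define a symmetric function on $\{0,\dots,n\}^2$ by $q(a,a)=\infty$ and $q(a,b)=q_{a+1,b}$ for $a<b$.

\begin{cor}[\ref{cor:class}]\label{intro:class}
The tuple $(q_{ij})$ equals $(N_{\Curve_i+\dots+\Curve_j}(\pi))$ for some $cA_n$ crepant resolution $\pi$ if and only if
\begin{equation}\label{eq:ultra}
q(a,c)\ge\min\{q(a,b),q(b,c)\}\qquad\text{for all }0\le a,b,c\le n.
\end{equation}
\end{cor}

The necessity of \eqref{eq:ultra} is the easy, smooth case of P\l oski's inequality for plane branches \cite{P}; see also \cite{GGP}.

\subsection*{Conventions}
Algebras and their isomorphisms are $\C$-linear. We also use the following.
\begin{enumerate}
\item $S=\C\lal x,y\ral$ and $\N_\infty=\{1,2,\dots\}\cup\{\infty\}$.
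\item $\ord$ is the order of a power series, with $\ord 0=\infty$. We set $x^\infty=0$ and $0\cdot\infty=0$.
\item $[a,b]$ is the set of integers from $a$ to $b$.
\end{enumerate}

\section{Preliminaries and Recap}

\subsection{Geometric Preliminaries}\label{sec:setup}
The invariants $N_\beta$ are defined in terms of the Iyama--Wemyss description of crepant partial resolutions, which we now recall from \cite[\S5]{IW1}; see also \cite{IW2,W}.

Take nonzero $g_0,\dots,g_m\in(x,y)\subset S$, where common factors are allowed. Set $F=g_0\cdots g_m$ and
\[
\cR=\frac{\C\lal u,v,x,y\ral}{(uv-F)},\qquad G_i=g_0\cdots g_{i-1},\qquad M_i=(u,G_i)\subseteq\cR\qquad(0\le i\le m+1).
\]
Then $\cR$ is a $cA_n$ singularity with $n+1=\ord F$, and the modules $M_0=\cR$ and $M_{m+1}=(u)$ are free. Blowing up $M_1,\dots,M_m$ gives a crepant partial resolution $\pi\colon\cX\to\Spec\cR$, and every crepant partial resolution of a $cA_n$ singularity has this form.

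The scheme $\cX$ is covered by the base changes to $\cR$ of the charts
\begin{equation}\label{eq:charts}
U_k=\Spec\frac{S[u_k,v_k]}{(u_kv_k-g_k)},\qquad u_k=\frac{u}{G_k},\quad v_k=\frac{G_{k+1}}{u}\qquad(0\le k\le m).
\end{equation}
So $\cX$ is smooth exactly when every $g_k$ has order one, and then $m=n$. The charts also show that the scheme-theoretic closed fibre of $\pi$ is a reduced nodal chain $\Curve_1\cup\dots\cup\Curve_m$. Here $\Curve_k\cong\mathbb P^1$ is the union of the $v_{k-1}$-axis in $U_{k-1}$ and the $u_k$-axis in $U_k$.

\begin{definition}[{\cite[3.1]{Z1}}]\label{def:N}
For $\beta=\Curve_i+\dots+\Curve_j$ with $1\le i\le j\le m$, the \emph{generalised GV invariant} is
\[
N_\beta(\pi)=N_{ij}(\pi)=\dim_\C S/(g_{i-1},g_j).
\]
For all other classes, $N_\beta(\pi)=0$.
\end{definition}

\subsection{Contraction Algebras and GV invariants}\label{sec:recap}
The contraction algebra $\Lcon(\pi)$ is the quotient of $\End_\cR(M_1\oplus\dots\oplus M_m)$ by the maps which factor through a free module. We compose from left to right, so that $e_s\Lcon(\pi)e_t$ is a quotient of $\Hom_\cR(M_s,M_t)$.

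When $\cX$ is smooth, consider the moduli space of stable one-dimensional sheaves of class $\beta$ with $\chi=1$. Its $\C$-points are supported on the closed fibre, and $\GV_\beta(\pi)$ is its Euler characteristic weighted by the Behrend function \cite{B,K}. This function is \'etale local, so by Artin approximation its value depends only on the completed local ring, and this is how it is understood over a complete base. We need only two values \cite[\S1]{B}: it is $N$ for the ring $\C\lal x\ral/(x^N)$ with $N$ finite, and $-1$ for the ring $\C\lal x\ral$.

\section{Generalised GV Invariants and Contraction Algebras}\label{sec:GV}

In \S\ref{sec:con} we prove \ref{intro:toda} and \ref{intro:det}, and in \S\ref{sec:classical} we prove \ref{intro:GV}. The two subsections are independent of each other.

\subsection{Reading the invariants from the contraction algebra}\label{sec:con}
The hypersurface $\cR$ is regular outside the curve $u=v=F=0$, so it is a normal domain. We identify $\Hom_\cR(M_i,M_j)$ with the fractional ideal $\{h\mid hM_i\subseteq M_j\}$, and put $c_{ij}=G_j/G_i$.

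Exchanging $u$ with $v$ and reversing the order of the $g_k$ replaces $M_i$ by the isomorphic ideal $M_i'=(v,F/G_i)=(v/G_i)M_i$, now in position $m+1-i$. We call this symmetry the \emph{reflection}.

The following is known \cite[5.4]{IW1}, and we include the short proof.

\begin{lemma}\label{lem:hom}
$\Hom_\cR(M_i,M_j)$ equals $(u,c_{ij})$ if $i\le j$, and equals $(1,vc_{ij})$ if $i\ge j$.
\end{lemma}
\begin{proof}
Let $i\le j$. If $hM_i\subseteq M_j\subseteq M_i$, then $h\in\cR$ by normality. For $h\in\cR$, the condition $hM_i\subseteq M_j$ says that $hG_i$ vanishes in $\cR/M_j=S\lal v\ral/(G_j)$. As $S\lal v\ral$ is a domain, this means $h\in(u,c_{ij})$.

For $i\ge j$, the reflection gives $\Hom_\cR(M_i',M_j')=(v,c_{ji})$. Multiplying by $c_{ij}$ gives the result.
\end{proof}

Write $\Lambda=\Lcon(\pi)$, and for $I\subseteq[1,m]$ put $\Lambda_I=\Lambda/\langle e_k\mid k\notin I\rangle$. The next calculation is the only one we need.

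\begin{prop}\label{prop:corner}
For $1\le a\le s\le t\le b\le m$, there are isomorphisms of $S$-modules
\[
e_s\Lambda_{[a,b]}e_t\;\cong\;S/(g_{a-1}\cdots g_{s-1},\ g_t\cdots g_b)\;\cong\;e_t\Lambda_{[a,b]}e_s.
\]
\end{prop}
\begin{proof}
The left-hand side is $(u,c_{st})/J$, where $J$ is the sum of the products
\[
\Hom_\cR(M_s,M_k)\cdot\Hom_\cR(M_k,M_t),\qquad k\in[0,m+1]\setminus[a,b].
\]
By \ref{lem:hom} and $uv=G_{m+1}$, these products are
\begin{align*}
(1,vc_{sk})(u,c_{kt})&=(u,\ vc_{st},\ c_{kt},\ G_kc_{s,m+1})&&\text{if }k<a,\\
(u,c_{sk})(1,vc_{kt})&=(u,\ vc_{st},\ c_{sk},\ c_{k,m+1}c_{0t})&&\text{if }k>b.
\end{align*}
Now $c_{a-1,t}$ divides $c_{kt}$ for all $k<a$, and $c_{s,b+1}$ divides $c_{sk}$ for all $k>b$. Therefore
\[
J=(u,\ vc_{st},\ c_{a-1,t},\ c_{s,b+1})=(u)+c_{st}\,(v,\ c_{a-1,s},\ c_{t,b+1}).
\]
Since $\cR/(u)=S\lal v\ral/(F)$ and $c_{a-1,t}$ divides $F$, the quotient can be computed in the domain $S\lal v\ral$, where it is
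\[
(c_{st})\big/c_{st}(v,c_{a-1,s},c_{t,b+1})\cong S/(c_{a-1,s},c_{t,b+1}).
\]
This is the first isomorphism, and the second is its reflection.
\end{proof}

Taking $[a,b]$ as large as possible gives Toda's formula.

\begin{cor}\label{cor:toda}
For $1\le s\le t\le m$, both $e_s\Lambda e_t$ and $e_t\Lambda e_s$ have dimension $\sum_\beta\beta_s\beta_tN_\beta(\pi)$. Hence $\dim_\C\Lambda=\sum_\beta|\beta|^2N_\beta(\pi)$.
\end{cor}
\begin{proof}
By \ref{prop:corner}, both spaces are isomorphic to $S/(g_0\cdots g_{s-1},g_t\cdots g_m)$. The intersection number $\dim_\C S/(g,h)$ is additive under products in each argument. Indeed, if $g$ and $h$ are coprime then
\[
0\to S/(g,h')\xrightarrow{\ h\ }S/(g,hh')\to S/(g,h)\to0
\]
is exact, and otherwise the last two terms are both infinite-dimensional. So the dimension is $\sum_{i\le s,\,j\ge t}N_{ij}(\pi)$, as claimed. Summing over all ordered pairs of vertices gives $\dim_\C\Lambda$.
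\end{proof}

Taking $[a,b]$ as small as possible isolates a single invariant:
\begin{equation}\label{eq:extract}
N_{st}(\pi)=\dim_\C e_s\Lambda_{[s,t]}e_t=\dim_\C e_t\Lambda_{[s,t]}e_s.
\end{equation}

\begin{theorem}\label{thm:det}
Let $\pi$ and $\pi'$ be as in \S\ref{sec:setup}, with $m$ and $m'$ exceptional curves. If $\Lcon(\pi)\cong\Lcon(\pi')$, then $m=m'$, and either $N_\beta(\pi)=N_\beta(\pi')$ for all $\beta$, or $N_\beta(\pi)=N_{\bar\beta}(\pi')$ for all $\beta$.
\end{theorem}
\begin{proof}
Identify both algebras with $\Lambda$, and let $e_j'$ be the idempotents coming from $\pi'$. Each $e_i\Lambda e_i$ is a quotient of $\End_\cR(M_i)=\cR$, and is nonzero by \ref{prop:corner}. So it is local, and so is each $e_j'\Lambda e_j'$. The Krull--Schmidt--Azumaya theorem, applied to $\bigoplus e_i\Lambda=\bigoplus e_j'\Lambda$, gives $m=m'$ and isomorphisms $e_i\Lambda\cong e'_{\sigma(i)}\Lambda$ for some permutation $\sigma$. Their sum is left multiplication by a unit. After conjugating by this unit, we may assume that $e_i=e'_{\sigma(i)}$ for all $i$.

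We claim that distinct $s,t$ are adjacent if and only if $e_s\Lambda_{\{s,t\}}e_t\ne0$. By the reflection we may take $s<t$. If $t=s+1$, the space is nonzero by \eqref{eq:extract}. If $s<k<t$, it is zero, since its generators $u$ and $c_{st}=c_{sk}c_{kt}$ factor through $M_0$ and $M_k$ respectively.

Thus $\sigma$ preserves adjacency, so it is the identity or $i\mapsto m+1-i$. Now apply \eqref{eq:extract}.
\end{proof}

\subsection{Classical case}\label{sec:classical}
Here we show that the ring in \ref{def:N} is itself the completed local ring of the moduli space. Steps (1) and (2) below adapt the proof of \cite[3.3]{K}.

\begin{theorem}\label{thm:GV}
Let $\cX$ be smooth. If $\beta=\Curve_i+\dots+\Curve_j$, then the moduli space of \S\ref{sec:recap} has a single $\C$-point, with completed local ring $B=S/(g_{i-1},g_j)$. For other classes it has no $\C$-points. Consequently $\GV_\beta(\pi)=N_\beta(\pi)$ if $N_\beta(\pi)<\infty$, and $\GV_\beta(\pi)=-1$ otherwise.
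\end{theorem}
\begin{proof}
(1) We first find the points. Let $E$ be stable with $\chi(E)=1$. The maximal ideal of $\cR$ acts on $E$ by nilpotent endomorphisms, which vanish by stability. So $E$ is a sheaf on the reduced chain. Since $\chi(E)>0$, it has a nonzero section. By purity this generates a subsheaf $\cO_C$, where $C$ is a union of components of the chain. As $\chi(\cO_C)\ge1$, stability forces $E=\cO_C$, and then $C$ is connected.

Conversely, let $C=\Curve_i\cup\dots\cup\Curve_j$. Then $H^0(\cO_C)=\C$ and $H^1(\cO_C)=0$. A proper subsheaf of $\cO_C$ has no nonzero sections, and so has $\chi\le0$. Hence $\cO_C$ is stable.

(2) Let $\cE$ be a flat deformation of $\cO_C$ over a local Artin $\C$-algebra $(A,\mathfrak m_A)$. By flatness, $\cE$ and $\mathfrak m_A\cE$ are iterated extensions of copies of $\cO_C$. So the section $1$ lifts to $\cE$, and the lift generates $\cE$ by Nakayama's lemma. Deformations of $\cO_C$ are therefore the same as flat deformations $Z\subset\cX\times\Spec A$ of $C$. The map $A\to H^0(\cO_Z)$ is injective by flatness, and so bijective by comparing lengths.

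(3) We next write down a family over $B$. The ideal $\cL_r=M_r\cO_\cX$ is generated on $U_k$ by $G_r$ if $r\le k$, and by $u$ if $r>k$. It has degree one on $\Curve_r$ and degree zero on the other curves. Let $D$ and $D'$ be the effective Cartier divisors with ideals $\cL_i\cL_{i-1}^{-1}$ and $g_j\cL_j\cL_{j+1}^{-1}$, and put $W=D\cap D'$. On $U_k$, the equations of $D,D'$ and the coordinate ring of $W$ are as follows.
\[
\begin{array}{c|ccccc}
&k<i-1&k=i-1&i\le k<j&k=j&k>j\\ \hline
D&1&u_k&g_{i-1}&g_{i-1}&g_{i-1}\\
D'&g_j&g_j&g_j&v_k&1\\
W&0&B[v_k]&B[u_k,v_k]/(u_kv_k-g_k)&B[u_k]&0
\end{array}
\]
(The base change to $\cR$ does not affect $W$, since $u$ and $v$ vanish on it.) The rings in the last row are free $B$-modules, so $W$ is flat over $B$, with closed fibre $C$.

(4) We claim that $W$ is universal. Let $Z$ be as in (2). Each of $\cO(D)$ and $\cO(D')$ has degree $-1$ on one component of $C$ and degree zero on the rest. So neither has a nonzero section on $C$, nor on $Z$, since $\cO_Z$ is an iterated extension of copies of $\cO_C$. In particular the sections defining $D$ and $D'$ vanish on $Z$, that is, $Z\subseteq W\times\Spec A$.

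It follows that $S\to H^0(\cO_Z)=A$ factors through a local map $\rho\colon B\to A$, and that $Z\subseteq W\times_{\Spec B}\Spec A$. Both sides are flat over $A$ with closed fibre $C$, so they are equal. The map $\rho$ is unique, since it is determined by the action of $S$ on $H^0(\cO_Z)$. This proves the claim.

Finally $g_{i-1}$ has order one, so $B\cong\C\lal x\ral/(x^{N_{ij}(\pi)})$. The two values of the Behrend function in \S\ref{sec:recap} give the last assertion.
\end{proof}

\section{Potentials and Filtration Structures}\label{sec:filt}

This section proves \ref{intro:filt}, in the refined form considered in \cite[\S5.2]{Z1}.

\subsection{Generalised GV invariants of potentials}\label{sec:pot}
A monomialised Type $A$ potential is specified by an arbitrary family of complex numbers $\kappa=(\kappa_{rj})$, with $1\le r\le2n-1$ and $j\ge2$. Only these coefficients matter here, and $\M$ denotes the set of all such families.

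Put $P_r(z)=\sum_{j\ge2}j\kappa_{rj}z^{j-1}$, and let $z_0,\dots,z_{2n}\in(x,y)\subset S$ solve
\begin{equation}\label{eq:rec}
z_{r-1}+P_r(z_r)+z_{r+1}=0\qquad(1\le r\le2n-1),
\end{equation}
with two consecutive terms equal to $y$ and $x$. By definition \cite[5.1]{Z1}, the invariants of the potential are those of the resolution with $g_i=z_{2i}$, namely
\[
N_{st}(\kappa)=\dim_\C S/(z_{2s-2},z_{2t}).
\]
By \eqref{eq:rec} the ideals $(z_{r-1},z_r)$ and $(z_r,z_{r+1})$ coincide. So any two consecutive terms are coordinates on $S$, and moving the initial pair only changes the solution by an automorphism of $S$.

\subsection{Filtration Structures}
Fix $\p=(p_1,\dots,p_{2n-1})$ with $2\le p_r\le\infty$, and let $\M_\p\subseteq\M$ be given by $\kappa_{rj}=0$ for $j<p_r$. The case $\p=(2,\dots,2)$ of the following is \ref{intro:filt}.

\begin{theorem}\label{thm:filt}
Let $1\le s\le t\le n$ and $d=\min(p_{2s-1},p_{2s+1},\dots,p_{2t-1})$. If $d=\infty$, then $N_{st}=\infty$ on $\M_\p$. Otherwise, the sets $V_i=\{\kappa\in\M_\p\mid N_{st}(\kappa)\ge d+i-2\}$ have the following properties.
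\begin{enumerate}
\item $\M_\p=V_1\supsetneq V_2\supsetneq\cdots$, and $N_{st}=d+i-2$ on $V_i\setminus V_{i+1}$.
\item $V_i$ is cut out in $\M_\p$ by $i-1$ polynomials.
\item If $s=t$, these can be taken to be $\kappa_{2s-1,j}$ for $d\le j\le d+i-2$.
\item If $d>2$, then $V_2$ is cut out by $\sum_{r=s}^t(-1)^{rd}\kappa_{2r-1,d}$. If $d=2$, it is cut out by the tridiagonal determinant with diagonal $2\kappa_{2s-1,2},2\kappa_{2s,2},\dots,2\kappa_{2t-1,2}$ and neighbouring entries $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
As in \cite{Z1}, take $z_{2s-2}=y$ and $z_{2s-1}=x$, and put $h_r=z_r(x,0)$. Then $N_{st}(\kappa)=\ord h_{2t}$. Since $h_{2s-2}=0$, the equations \eqref{eq:rec} of odd index telescope to
\begin{equation}\label{eq:tele}
h_{2l}=-\sum_{r=s}^{l}(-1)^{l-r}P_{2r-1}(h_{2r-1})\qquad(s\le l\le t).
\end{equation}
Thus $\ord h_{2l}\ge d-1$ on $\M_\p$. This settles the case $d=\infty$, and otherwise gives $V_1=\M_\p$.

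(1) Only strictness remains. Choose $r\in[s,t]$ with $p_{2r-1}=d$, and any $j\ge d$. Let $\kappa_{2r-1,j}=1$ be the only nonzero entry of $\kappa$. The $P$'s of even index vanish, so $h_{2r-1}=\pm x$, and \eqref{eq:tele} gives $h_{2t}=\pm jx^{j-1}$. So $N_{st}$ takes every finite value $\ge d-1$.

(2) No $h_r$ has a constant term, so by \eqref{eq:rec} and induction each coefficient of $h_r$ is a polynomial in $\kappa$. Take the coefficients of $x^{d-1},\dots,x^{d+i-3}$ in $h_{2t}$.

(3) Here $h_{2t}=-P_{2s-1}(x)$.

(4) If $d>2$, then $h_{2l}\equiv0$ modulo $x^2$ for $s\le l\le t$, so \eqref{eq:rec} gives $h_{2r-1}\equiv(-1)^{r-s}x$ for $s\le r\le t$. By \eqref{eq:tele}, the coefficient of $x^{d-1}$ in $h_{2t}$ is $\pm d$ times the stated sum. If $d=2$, then the numbers $\Delta_r=(-1)^rh_{r+1}'(0)$ satisfy
\[
\Delta_{2s-3}=0,\qquad\Delta_{2s-2}=1,\qquad\Delta_r=2\kappa_{r2}\Delta_{r-1}-\Delta_{r-2}.
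\]
This is the recursion for tridiagonal determinants, so $-h_{2t}'(0)=\Delta_{2t-1}$ is the stated determinant.
\end{proof}

\section{Obstructions}\label{sec:obs}

\subsection{Proof of the Main Theorem}\label{sec:main}
This subsection uses only \S\ref{sec:setup}. The point is that finitely many smooth plane curve germs are all graphs over one axis.

\begin{lemma}\label{lem:graph}
For every crepant resolution $\pi$ of a $cA_n$ singularity, there are $\delta_1,\dots,\delta_n\in x\C\lal x\ral$ such that
\begin{equation}\label{eq:ord}
N_{ij}(\pi)=\ord(\delta_i+\dots+\delta_j)\qquad(1\le i\le j\le n).
\end{equation}
Conversely, for all $\delta_1,\dots,\delta_n\in x\C\lal x\ral$ there is such a $\pi$ satisfying \eqref{eq:ord}.
\end{lemma}
\begin{proof}
The series $g_0,\dots,g_n$ have nonzero linear parts. After a linear change of $x$ and $y$, each of these linear parts involves $y$. By the formal implicit function theorem, $(g_i)=(y-\varphi_i)$ for some $\varphi_i\in x\C\lal x\ral$. Hence
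\[
S/(g_{i-1},g_j)\cong\C\lal x\ral/(\varphi_j-\varphi_{i-1}),
\]
and we take $\delta_i=\varphi_i-\varphi_{i-1}$. For the converse, take $g_i=y-(\delta_1+\dots+\delta_i)$ for $0\le i\le n$. These all have order one, so they define a crepant resolution of a $cA_n$ singularity.
\end{proof}

\begin{theorem}\label{thm:obs}
With notation as in \textnormal{\ref{not:q}}, the following statements hold.
\begin{enumerate}
\item $N_{st}(\pi)\ge\qmin$ for all $\pi\in\CA$, with equality for at least one $\pi\in\CA$.
\item If $\qmin<\infty$, then equality holds for all $\pi\in\CA$ if and only if exactly one $q_i$ equals $\qmin$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \ref{lem:graph}, the values of $N_{st}$ on $\CA$ are exactly the orders of the sums $\delta_s+\dots+\delta_t$ with $\ord\delta_i=q_i$. Let $\mu\ge1$ be the number of indices $i$ with $q_i=\qmin$.

(1) Every such sum is divisible by $x^{\qmin}$. Now take $\delta_i=x^{q_i}$. If $\qmin=\infty$ the sum is zero, and otherwise its coefficient of $x^{\qmin}$ is $\mu\ne0$. In both cases its order is $\qmin$.

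(2) If $\mu=1$, then only one summand contributes to the coefficient of $x^{\qmin}$, so the order is always $\qmin$. If $\mu>1$, choose $a$ with $q_a=\qmin$, and take $\delta_a=(1-\mu)x^{q_a}$ and $\delta_i=x^{q_i}$ for $i\ne a$. Then $\ord\delta_i=q_i$ for all $i$, but the terms of degree $\qmin$ cancel, so the sum has order greater than $\qmin$.
\end{proof}

\subsection{All Tuples and Iterated Flops}
In the notation of \ref{intro:class}, Lemma \ref{lem:graph} says that $(q_{ij})$ arises from a crepant resolution if and only if there are $\varphi_0,\dots,\varphi_n\in x\C\lal x\ral$ with
\begin{equation}\label{eq:phi}
q(a,b)=\ord(\varphi_a-\varphi_b)\qquad(0\le a,b\le n).
\end{equation}

\begin{cor}\label{cor:class}
A tuple $(q_{ij})$ with entries in $\N_\infty$ arises from a crepant resolution of a $cA_n$ singularity if and only if it satisfies \eqref{eq:ultra}.
\end{cor}
\begin{proof}
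Since $\varphi_a-\varphi_c=(\varphi_a-\varphi_b)+(\varphi_b-\varphi_c)$, \eqref{eq:phi} implies \eqref{eq:ultra}. Conversely, \eqref{eq:ultra} shows that for each integer $r\ge1$, the condition $q(a,b)>r$ is an equivalence relation on $[0,n]$. Let $\lambda_r(a)$ be the least element of the class of $a$, and set
\[
\varphi_a=\sum_{r\ge1}\lambda_r(a)\,x^r.
\]
The coefficient of $x^r$ in $\varphi_a-\varphi_b$ vanishes exactly when $r<q(a,b)$, which gives \eqref{eq:phi}.
\end{proof}

\begin{remark}
Label the class $\Curve_{a+1}+\dots+\Curve_b$ by the pair $\{a,b\}$. The transformation of classes attached to the flop of $\Curve_i$ is, up to sign, the $i$th simple reflection of type $A_n$ \cite{NW,VG}. It acts on labels by the transposition of $i-1$ and $i$. Since the $\varphi_a$ in \eqref{eq:phi} can be permuted freely, \ref{thm:obs} remains true after any permutation of the labels. This recovers the obstructions from iterated flops in \cite[\S6.2]{Z1}.
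\end{remark}

Finally, the case $n=2$ gives the list in \cite[1.8]{Z1}.

\begin{cor}
The triples $(N_{11},N_{22},N_{12})$ of $cA_2$ crepant resolutions are exactly $(p,q,\min(p,q))$ with $p\ne q$, and $(p,p,r)$ with $r\ge p$, where $p,q,r\in\N_\infty$.
\end{cor}
\begin{proof}
For $n=2$, condition \eqref{eq:ultra} says that the least of the three entries occurs at least twice.
\end{proof}

\end{document}
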